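\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Honda's existence theorem in weight three over finite log points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
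Let $S$ be a log point over a finite field, with monoid $P$. A rational cubic form $F$ on the dual of $P^{\gp}$ defines an $\ell$-adic representation of the log fundamental group of $S$, of the kind found in a maximally degenerate Calabi-Yau threefold. We prove that if $F$ satisfies the Hodge-Riemann relations, then after a subdivision of the base this representation is a direct summand of $H^3$ of a projective vertical log smooth scheme. The result holds in every characteristic, and it includes the $56$-dimensional representation at the cusp of the exceptional Shimura variety of type $E_7$. It follows that log abelian varieties do not generate the cohomology of projective log smooth schemes once $P$ has rank at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a finite field $\kbf=\mathbb{F}_q$ of characteristic $p$, abelian varieties are controlled by the following theorem of Honda and Tate (\cite{Ho,Ta}).

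\begin{theorem}
Taking an eigenvalue of Frobenius identifies the isogeny classes of simple abelian varieties over $\kbf$ with the conjugacy classes of Weil $q$-numbers of weight $1$.
\end{theorem}

Honda's half is an existence statement: linear data with the right rationality and positivity come from geometry. It reaches beyond weight one, since under the Tate conjecture it implies that abelian varieties generate all motives over $\overline{\kbf}$ (\cite{Mi}).

Now let $P\neq0$ be a sharp fs monoid, and let $S$ be $\Spec\kbf$ with the log structure given by the chart $P\to\kbf$ which sends $P\setminus\{0\}$ to $0$. We put
\[
T=\Hom(P^{\gp},\Q),\qquad r=\dim T,\qquad \sigma=\Hom(P,\R_{\geq0})\subset T_\R .
\]
The log fundamental group $\pi_1(S)$ is the semidirect product of $\mathrm{Gal}(\overline{\kbf}/\kbf)$ and the inertia group $\Hom(P^{\gp},\prod_{\ell\neq p}\Z_\ell(1))$. So log cohomology carries, besides Frobenius, commuting monodromy operators $N_t$ for $t\in T$.

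Zhang and Zhao \cite{ZZ} classified the log abelian varieties of Kajiwara, Kato and Nakayama \cite{KKN} over $S$ up to isogeny, for $P=\N^r$. When $r\geq2$, the operators $N_t$ have moduli which Frobenius does not see. Their classification is the weight one case of a question on the pure log motives of \cite{IKNU}: which systems $(N_t)$ come from geometry, and do log abelian varieties account for all of them?

We call a representation of $\pi_1(S)$ \emph{geometric of weight $i$} if it is a direct summand of the log \'etale cohomology $H^i(X,\Q_\ell)$ of a projective, vertical and log smooth $X\to S$. Such $X$ are the log analogues of smooth projective varieties.

In this article we treat the maximally degenerate representations of Calabi-Yau type in weight three. Let $F$ be a rational cubic form on $T$. We say that $F$ is \emph{polarized at $t\in T_\R$} if $F(t)>0$ and the Hessian of $F$ at $t$ has signature $(1,r-1)$. Let $\Sym(T)$ act on polynomials by differentiation, and put
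\[
R_F=\Sym(T)/\Ann(F),\qquad V_\ell(F)=\bigoplus_{i=0}^3R_F^i\otimes\Q_\ell(i-3).
\]
If $F$ is polarized at some point, the pieces $R_F^i$ have dimensions $1,r,r,1$. The Galois group acts on $V_\ell(F)$ through the Tate twists, and inertia acts by the exponential of multiplication by $T\otimes\Q_\ell(1)$. The operator $N_t^3$ is $F(t)$ times a fixed non-zero operator. Hence $V_\ell(F)$ determines $F$ up to a scalar, while its Frobenius eigenvalues depend only on $r$.

\begin{theorem}[See \S\ref{sec:proof}]\label{main}
Let $F$ be a rational cubic form which is polarized at every point of $\sigma\setminus\{0\}$. Then $\sigma$ has a finite rational subdivision with the following property. Let $\sigma'$ be a maximal cone of the subdivision, and let $S'$ be the log point over $\kbf$ with monoid $\sigma'^\vee\cap P^{\gp}$, so that $\pi_1(S')=\pi_1(S)$. Then there is a projective vertical log smooth $X\to S'$ such that $V_\ell(F)$ is a direct summand of $H^3(X,\Q_\ell)$ for every $\ell\neq p$.
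\end{theorem}

There is no restriction on $p$ or $r$. The hypothesis on $F$ is the Hodge-Riemann relations for $R_F$, which in characteristic $0$ are known to hold for projective semistable families over log points (\cite{FN}).

\begin{theorem}[See \S\ref{sec:LAV}]\label{main2}
Say that a representation is of abelian type if it is a direct summand of a sum of Tate twists of tensor powers of the Tate module of a log abelian variety.
\begin{enumerate}
\item Let $T$ be the $27$-dimensional Jordan algebra of Hermitian $3\times3$ matrices over the definite rational octonions, and let $F$ be its norm. Suppose that $\sigma\setminus\{0\}$ consists of positive definite matrices. Then, after a subdivision of $\sigma$, the $56$-dimensional representation $V_\ell(F)$ is geometric of weight $3$. It is not of abelian type.
\item Over every $S$ with $r\geq2$, there is a geometric representation of weight $3$ which is not of abelian type.
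\end{enumerate}
\end{theorem}

The modules $R_F$ are familiar in Hodge theory, see \cite{FL,LL}, and see \cite{BPR} for the classification of nilpotent cones. Mirror symmetry realizes $R_F$ for the intersection forms of many Calabi-Yau threefolds. We do not know of an earlier construction for an arbitrary $F$.

The module in Theorem \ref{main2} (1) is the monodromy, at the zero-dimensional cusp, of Gross's variation of Hodge structure on the exceptional tube domain (\cite{Gr}). That variation does not come from abelian varieties (\cite{De}), and its geometric origin is an open problem. Exceptional groups have been realized by other families, see \cite{Yu,KLM}.

Our result has three limits. It does not classify log motives of all weights. We construct a summand in cohomology, and not an algebraic projector. Finally, we do not claim that $X$ can be smoothed, so we realize the monodromy of Gross's variation at its cusp and not the variation itself.

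The scheme $X$ is a family of degenerating abelian varieties over a log curve. The curve is a chain of projective lines with a modular curve at each end, and its tropicalization is a closed polygon in a Lorentzian space. The main difficulty is to obtain a direct summand: in a general degeneration, the classes $N_tN_{t'}e$ attached to a class $e$ of top weight span a space of dimension larger than $r$. In our construction the cohomology classes which are constant on the two modular curves supply the missing relations. Besides the results recalled in \S\ref{sec:review}, we borrow the Clifford algebra device of Kuga and Satake \cite{KS}, and the Lie algebra of a Lefschetz module of Looijenga and Lunts \cite{LL}.

\subsection*{Outline}
In \S\ref{sec:review} we recall log cohomology and toroidal compactifications. In \S\ref{sec:polygons} we introduce polygons, and show that every polarized cubic form is a multiple of the volume of one. In \S\ref{sec:scheme} we attach a log scheme to a polygon, and in \S\ref{sec:monodromy} we compute its monodromy. In \S\ref{sec:finite} we pass to finite fields and prove the two theorems. The appendix removes the horizontal part of the log structure.

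\subsection*{Notations}
We write $T_\Z=\Hom(P^{\gp},\Z)$, and $[a]$ for the section of a log structure given by $a\in P$. Cubic forms are homogeneous. Fiber products of log schemes are taken in the fs category, and $X^{\log}$ is the Kato-Nakayama space of $X_\C$.

\section{Review of log cohomology and toroidal compactifications}\label{sec:review}

\subsection{Log cohomology}
A morphism $f\colon X\to Y$ of fs log schemes is \emph{vertical} if, at each point, the image of $M_Y$ lies in no proper face of $M_X$. We use the following results. The first two are collected in \cite[\S2.1]{IKNU}.
\begin{enumerate}
\item[(C1)] For a proper log smooth morphism $f$ of fs log analytic spaces, $R^if^{\log}_*\Q$ is locally constant and commutes with base change. A log blow-up changes neither the local systems nor their cohomology (\cite[Corollary 0.3, Proposition 5.3]{KN}).
\item[(C2)] For a proper log smooth morphism of fs log schemes on which $\ell$ is invertible, the log \'etale sheaves $R^if_*\Q_\ell$ are smooth and commute with base change (\cite{Na17}). For vertical $f$ over $\C$ they agree with the sheaves of (C1).
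\item[(C3)] A noetherian fs log scheme has a projective log modification on which all stalks of $M/\mathcal O^\times$ are free monoids (\cite[\S4]{ACMW}).
\end{enumerate}

\begin{lemma}\label{weights}
Let $X\to S$ be projective, vertical and log smooth, and let $\mathrm{Fr}\in\pi_1(S)$ be the geometric Frobenius given by the chart. The eigenvalues of $\mathrm{Fr}$ on $H^3(X,\Q_\ell)$ have weights in $[0,6]$. After a finite extension of $\kbf$ independent of $\ell$, $\mathrm{Fr}$ acts as $1$ on the part of weight $0$ and as $q^3$ on the part of weight $6$.
\end{lemma}
\begin{proof}
By (C2) and \cite[Proposition 2.1.13]{IKNU}, we may assume that $P=\N$ and that $X$ is strictly semistable. Let $X^{(j)}$ be the disjoint union of the $(j+1)$-fold intersections of the geometric components. The weight spectral sequence (\cite{Na00}) has
\[
E_1^{a,3-a}=\bigoplus_{i\geq\max(0,-a)}H^{3-a-2i}(X^{(a+2i)},\Q_\ell)(-i).
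\]
This has weight $3-a$ and vanishes for $|a|>3$. For $a=3$ it is $H^0(X^{(3)},\Q_\ell)$, and for $a=-3$ it is $H^0(X^{(3)},\Q_\ell)(-3)$.
\end{proof}

\subsection{Toroidal compactifications}\label{sec:toroidal}
Let $N_0\geq3$. Let $\overline{\mathcal M}$ be a projective toroidal compactification, over $\Z[1/N_0,\zeta_{N_0}]$, of the moduli scheme of principally polarized abelian varieties of dimension $g$ with level $N_0$. We give it the log structure of its boundary. For suitable cone decompositions the following hold (\cite[IV.6.7, V.5.8, VI.1.1]{FC}, \cite{La}).
\begin{enumerate}
\item[(T1)] The universal abelian scheme extends to a projective, vertical and log smooth morphism $\overline{\mathcal A}\to\overline{\mathcal M}$.
\item[(T2)] Let $\mathcal E$ be the torus embedding defined by the cone decomposition, with the integral symmetric $g\times g$ matrices as cocharacters. Its completion along the orbits whose cones contain a positive definite matrix maps to $\overline{\mathcal M}$ as a formal log scheme. Over $\C$ this map comes from the analytic uniformization, in which a period matrix $\Omega$ has coordinates $\exp(2\pi i\Omega_{ab}/N_0)$.
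\end{enumerate}

Let $Y$ be a positive definite integral symmetric matrix, and let $N$ be a multiple of $N_0$ with $NY^{-1}\equiv0\bmod N_0$. The map $\tau\mapsto\tau Y$ from the upper half plane to the Siegel space is equivariant for
\begin{equation}\label{SL2}
\mat abcd\mapsto\mat{a}{bY}{cY^{-1}}{d},
\end{equation}
which sends $\Gamma(N)$ to the group of level $N_0$. It parametrizes the quotients of $E^g$ by a fixed subgroup of the $N$-torsion, where $E$ is an elliptic curve with level $N$. It therefore gives a log morphism $X(N)\to\overline{\mathcal M}$ over $\Z[1/N,\zeta_N]$, where the compactified modular curve $X(N)$ has the log structure of its cusps. With $u=\exp(2\pi i\tau/N)$, this morphism is given at the cusp $\infty$ by the point $u^{(N/N_0)Y}$ of $\mathcal E$.

\section{Polygons}\label{sec:polygons}

\subsection{Polygons and their volumes}
Let $\Lambda=\Q\oplus\Q^n$, with the Lorentzian form
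\[
\langle(y,z),(y',z')\rangle=yy'-z\cdot z'.
\]
Let $\Lambda_+\subset\Lambda_\R$ be the open cone $y>|z|$.

\begin{definition}\label{def:polygon}
A \emph{polygon} consists of linear forms $L_0,\dots,L_m$ on $T$ and vectors $v_0,\dots,v_m\in\Lambda$, with $m\geq1$, such that:
\begin{enumerate}
\item the linear relations $\sum c_iv_i=0$ are exactly those with $(c_i)=(L_i(t))$ for some $t\in T$;
\item the \emph{bends} $b_j=v_{j-1}-v_j$, for $1\leq j\leq m$, lie in $\Lambda_+$.
\end{enumerate}
For $t\in T_\R$, let $x_t\colon[0,m+1]\to\Lambda_\R$ be the continuous path with $x_t(0)=0$ and derivative $L_i(t)v_i$ on $(i,i+1)$. The \emph{volume} of the polygon is the cubic form
\[
\Phi(t)=\sum_{i=0}^mL_i(t)\int_i^{i+1}\langle x_t,x_t\rangle\,d\rho .
\]
\end{definition}

By (1) we have $x_t(m+1)=0$. Suppose that all $L_i(t)$ are positive, and parametrize the path so that its velocity is $v_i$ for a time $L_i(t)$. Then $\Phi(t)$ is the time integral of $\langle x,x\rangle$. Moreover the path is $\sum_jG_jb_j$, where $G_j$ is the positive tent function which vanishes at both ends and whose slope drops by $1$ at the $j$-th vertex. Hence
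\begin{equation}\label{positive}
v_0,\ -v_m\ \text{ and }\ x_t(\rho)\ (0<\rho<m+1)\ \text{ are positive combinations of }b_1,\dots,b_m .
\end{equation}

\subsection{Every polarized cubic form is a volume}

\begin{proposition}\label{existence}
Let $F$ be a rational cubic form polarized at $t_0\in T_\R$. There is a polygon such that:
\begin{enumerate}
\item $L_i(t_0)>0$ for all $i$;
\item $\Phi$ is a positive multiple of $F$;
\item all $v_i$ lie in $\Z\oplus\Z^n$, and $\langle v_0,v_0\rangle\langle v_m,v_m\rangle$ is prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider real linear forms $s_0,\dots,s_k$ on $T_\R$ whose values at $t_0$ are distinct and positive, $s_0(t_0)$ being the largest. Consider also positive numbers $\mu_0=1,\mu_1,\dots,\mu_k$. For $t$ near $t_0$, define
\[
y(s)=\sum_j\mu_j\min(s,\,s_j,\,2s_0-s),\qquad 0\leq s\leq2s_0 .
\]
This function vanishes at both ends, and its slopes do not depend on $t$. Its slope drops by $2$ at $s_0$, and by $\mu_j$ at $s_j$ and at $2s_0-s_j$ for $j\geq1$. We write $I(y)=\int y^2ds$, viewed as a cubic form in $t$. Integration gives
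\begin{equation}\label{energy}
I(y)=2\sum_{i,j}\mu_i\mu_jK_{ij},\qquad K_{ij}=K_{ji}=s_0s_is_j-\tfrac12s_is_j^2-\tfrac16s_i^3\quad\text{if }s_i(t_0)\leq s_j(t_0).
\end{equation}
The function $y$ will be the first coordinate of the path.

\emph{Step 1: coordinates which absorb small errors.}
Take $s_0$ with $s_0(t_0)=1$. The cubes of the linear forms positive at $t_0$ span the space of cubic forms. So we can choose $\omega_1,\dots,\omega_d$, with small positive values at $t_0$, whose cubes form a basis. We may take $\omega_1=\kappa s_0$, where $\kappa\in\Q$ is a $p$-adic unit.

Choose linear forms $\alpha_i$ such that the $3d$ forms
\[
\alpha_i,\quad \alpha_i+\omega_i,\quad \alpha_i+2\omega_i
\]
have distinct values in $(0,1)$ at $t_0$. Take these as $s_1,\dots,s_{3d}$, with $\mu_j=1$. Let $z_i$ be the tent function with slopes $\pm1$ supported on $[\alpha_i,\alpha_i+2\omega_i]$. Then $I(z_i)=\frac23\omega_i^3$.

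For $\eta\in(0,\frac18)^d$, the path $(y,\sqrt{\eta_1}z_1,\dots,\sqrt{\eta_d}z_d)$ has its bends in the open cone, because $2\sqrt{\eta_i}<1$. Its volume is
\[
\Phi_\eta=I(y)-\tfrac23\sum_i\eta_i\omega_i^3 .
\]
Fix $\eta^0\in(0,\frac18)^d$. As $I(y)(t_0)\geq\frac23$ and the $\omega_i(t_0)$ are small, we have $\Phi_{\eta^0}(t_0)>0$.

A cubic form $\Psi$ with $\Psi(t_0)>0$ can be written uniquely as
\[
\Psi=\Psi(t_0)\,(h_\Psi^3-h_\Psi Q_\Psi+C_\Psi),
\]
where $h_\Psi$ is linear with $h_\Psi(t_0)=1$, and $Q_\Psi$, $C_\Psi$ are a quadratic and a cubic form on $T_\R/\R t_0$. It is polarized at $t_0$ exactly when $Q_\Psi$ is positive definite. Put $\Psi=\Phi_{\eta^0}$, and pull back all our linear forms by the automorphism
\[
t\mapsto h_F(t)t_0+\delta\,(t-h_\Psi(t)t_0),\qquad\delta>0 .
\]
It fixes $t_0$, and replaces $h_\Psi$ by $h_F$ and $Q_\Psi$ by $\delta^2Q_\Psi$. Note that $h_F-s_0$ vanishes at $t_0$. So for small $\delta$ and $c=\Phi_{\eta^0}(t_0)/F(t_0)$, we get
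\[
cF-\Phi_{\eta^0}=-s_0Q+C,
\]
with $Q$ positive definite and $C$ cubic on $T_\R/\R t_0$.

\emph{Step 2: approximation.}
Write $Q$ as a sum of squares $\lambda^2$, and $C$ as a sum of cubes $\psi^3$, of real linear forms vanishing at $t_0$. Put $a=\sum_{j\leq3d}\mu_j$. For a small $\varepsilon>0$ we add the following pairs $(\mu_j,s_j)$ to the definition of $y$:
\[
\Big(\frac{\varepsilon^2}{2a(\xi+\xi')},\ \xi s_0+\frac\lambda\varepsilon\Big),\quad
\Big(\frac{\varepsilon^2}{2a(\xi+\xi')},\ \xi's_0-\frac\lambda\varepsilon\Big)\quad\text{for each }\lambda,
\]
\[
\Big(\frac{3\varepsilon^3}{2a},\ \xi''s_0-\frac\psi\varepsilon\Big)\quad\text{for each }\psi .
\]
Here all the numbers $\xi,\xi',\xi''$ are distinct, positive, independent of $\varepsilon$, and smaller than the old values $s_j(t_0)$.

In \eqref{energy}, the terms with two new indices are $O(\varepsilon)$. For a new index $j$, the terms involving $j$ and an old index add up to $-\frac23a\mu_js_j^3+O(\varepsilon)$. So each $\lambda$ contributes $-s_0\lambda^2+O(\varepsilon)$, and each $\psi$ contributes $\psi^3+O(\varepsilon)$. Thus the new $\Phi_{\eta^0}$ equals $cF+O(\varepsilon)$. The $\omega_i^3$ form a basis which does not depend on $\varepsilon$. We can therefore fix $\varepsilon$ so that the unique solution $\eta$ of $\Phi_\eta=cF$ lies in $(0,\frac18)^d$.

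\emph{Step 3: rationality and the relations.}
The last property is open. Perturb $s_0$, the $\alpha_i$, the $\omega_i$ and the new $s_j$ to rational forms, keeping $\omega_1=\kappa s_0$. Let $L_0,\dots,L_m$ be the lengths of the successive intervals on which $y$ is linear. They are rational linear forms, positive at $t_0$. Next perturb $c$ and the $\mu_j$ with $j\geq1$ to rational numbers which are $p$-adically very small.

Choose a basis of the space
\[
\Big\{(a_i)\in\Q^{m+1}\ \Big|\ \sum a_iL_i=0\Big\}
\]
which is very small in both the real and the $p$-adic sense. Each basis vector is the list of slopes of a piecewise linear function $z'_l$ vanishing at both ends. The equation
\[
I(y)-\sum_lI(z'_l)-\tfrac23\sum_i\eta_i\omega_i^3=cF
\]
now has a rational solution $\eta\in(0,\frac18)^d$. By \eqref{energy}, $I(y)$ is $p$-adically close to $\frac23s_0^3$. So $\eta$ is $p$-adically close to $(\kappa^{-3},0,\dots,0)$, and in particular it is $p$-integral. By Lagrange's theorem we can write $\eta_i=\sum_{h=1}^4e_{ih}^2$ with $e_{ih}\in\Z_{(p)}$.

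Let $v_0,\dots,v_m$ be the velocities of the path with coordinates $y$, $e_{ih}z_i$ and $z'_l$. The path closes up for all $t$ near $t_0$, so $\sum L_i(t)v_i=0$ identically. The coordinates $z'_l$ ensure that there are no other relations. The bends lie in $\Lambda_+$ because the $z'_l$ are small. So we have a polygon, and its volume is $cF$. All the $v_i$ are $p$-integral, and $v_0\equiv-v_m\equiv(1,0)\bmod p$. It remains to multiply the $v_i$ by a common denominator prime to $p$.
\end{proof}

\section{The log scheme attached to a polygon}\label{sec:scheme}

In this section and the next, we fix a polygon satisfying Proposition \ref{existence} (3), with all $L_i\in P\setminus\{0\}$ and with $\Phi$ polarized at some point. Choose $N_0\geq3$ prime to $p$, and put
\[
N=N_0\langle v_0,v_0\rangle\langle v_m,v_m\rangle .
\]
Let $B$ be $\Spec\Z[1/N,\zeta_N]$, with the log structure given by the chart which sends $P\setminus\{0\}$ to $0$.

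\subsection{Clifford matrices}
Let $g=2^n$, $A=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $A'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The $g\times g$ matrices
\[
\gamma_i=A^{\otimes(i-1)}\otimes A'\otimes1^{\otimes(n-i)},\qquad J=A^{\otimes(n-1)}\otimes AA'
\]
anticommute with each other. The $\gamma_i$ are symmetric with square $1$, and $J$ is alternating. For $x=(y,z)\in\Lambda$ put
\[
Y(x)=y+\sum z_i\gamma_i,\qquad Y^*(x)=y-\sum z_i\gamma_i .
\]
Then
\begin{equation}\label{clifford}
Y(x)Y^*(x')+Y(x')Y^*(x)=2\langle x,x'\rangle,\qquad JY(x)=Y^*(x)J,
\end{equation}
and the same holds with $Y$ and $Y^*$ exchanged. The matrix $Y(x)$ is positive definite for $x\in\Lambda_+$, with inverse $Y^*(x)/\langle x,x\rangle$.

Let $\mathfrak g\subset\mathfrak{sp}_{2g}$ be the Lie algebra generated by the elements
\[
\nu(v)=\mat0{Y(v)}00,\qquad\nu^*(v)=\mat00{Y^*(v)}0\qquad(v\in\Lambda).
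\]
Identify $\bigwedge^2\Q^{2g}$ with the alternating matrices $W$, on which $\xi\in\mathfrak g$ acts by $\xi W+W\xi^{\mathrm t}$. Let $V=\Q f^+\oplus\Lambda\oplus\Q f^-$ be the subspace given by
\[
f^+=\mat000J,\qquad x=\mat0{Y(x)J}{JY(x)}0\quad(x\in\Lambda),\qquad f^-=\mat{2J}000 .
\]

\begin{lemma}\label{V}
The space $V$ is a direct summand of the $\mathfrak g$-module $\bigwedge^2\Q^{2g}$, and
\begin{align*}
\nu(v)f^+&=v,&\nu(v)x&=\langle v,x\rangle f^-,&\nu(v)f^-&=0,\\
\nu^*(v)f^+&=0,&\nu^*(v)x&=2\langle v,x\rangle f^+,&\nu^*(v)f^-&=2v .
\end{align*}
It has an invariant symmetric form which extends $\langle-,-\rangle$, for which $f^\pm$ are isotropic and orthogonal to $\Lambda$, and $(f^+,f^-)=-1$.
\end{lemma}
\begin{proof}
The formulas follow from \eqref{clifford} by multiplying matrices, and they imply the invariance of the form. Since $\mathfrak g$ is stable under transposition, the Euclidean orthogonal complement of $V$ is stable under $\mathfrak g$.
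\end{proof}

For $v\in\Lambda\cap\Lambda_+$, the elements $\nu(v)$ and $\nu^*(v)$ generate the Lie algebra of the group $\mathrm{SL}_2$ of \eqref{SL2}, with $Y=Y(v)$. Under this group,
\begin{equation}\label{cap}
V=v^\perp\oplus\mathrm{span}(f^+,v,f^-),
\end{equation}
where $v^\perp\subset\Lambda$ is fixed and the second summand is irreducible.

\subsection{The log curve}
Let $C_0$ and $C_{m+1}$ be copies of $X(N)$. Choose local parameters $u$ and $u'$ at their cusps $\infty$ which agree with $\exp(2\pi i\tau/N)$ to first order. For $1\leq j\leq m$, let $C_j$ be a projective line with coordinate $w_j$. We join these curves in a chain. We make the chain a log curve $C\to B$ by giving its $m+1$ nodes the equations
\[
u\,w_1^{-1}=[L_0],\qquad w_j\,w_{j+1}^{-1}=[L_j]\quad(1\leq j<m),\qquad w_m\,u'=[L_m],
\]
and by marking the points $w_j=-1$ and all the other cusps. Then $C\to B$ is projective and log smooth.

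Let $C_{\mathrm{mid}}=C_1\cup\dots\cup C_m$, with the log structure induced from $C$. On $C_j$ consider the section
\begin{equation}\label{period}
\Pi=\prod_{i<j}[L_i]^{v_i}\cdot w_j^{v_{j-1}}\,(1+w_j^{-1})^{b_j}=\prod_{i<j}[L_i]^{v_i}\cdot w_j^{v_j}\,(1+w_j)^{b_j}
\end{equation}
of $M_C^{\gp}\otimes(\Z\oplus\Z^n)$. The equations of the nodes show that these sections glue over $C_{\mathrm{mid}}$. At the first node $\Pi=u^{v_0}$. At the last node $\Pi=u'^{\,-v_m}$, because $\sum L_iv_i=0$.

Applying $(N/N_0)Y$ to $\Pi$ gives a symmetric matrix of sections of $M_C^{\gp}$. Its tropicalization takes the values $(N/N_0)Y(x)$, where $x=x_t(\rho)$ on the chain, and $x\in x_t(j)+\R_{\geq0}b_j$ at the marked point of $C_j$. By \eqref{positive} these values lie in the cone spanned by the positive definite matrices $Y(b_j)$. They are non-zero on the interior of the cone of each point of $C_{\mathrm{mid}}$.

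The cone spanned by the $Y(b_j)$ is covered by finitely many cones of $\mathcal E$. Pulling these back, we get a projective log modification of $C_{\mathrm{mid}}$ with a morphism to the completion in (T2), and hence to $\overline{\mathcal M}$. This modification is an isomorphism near the two outer nodes, where the tropicalization lies in a ray.

On $C_0$ and $C_{m+1}$ we use the morphisms of \S\ref{sec:toroidal} for the matrices $Y(v_0)$ and $Y(-v_m)$. They agree with the previous morphism on the outer nodes, including their log structures. So the three morphisms glue, and we obtain a projective log modification $C'\to C$ with a morphism $C'\to\overline{\mathcal M}$.

\subsection{The family}
Let $\widetilde X$ be a projective log modification of $C'\times_{\overline{\mathcal M}}\overline{\mathcal A}$ as in (C3). Then $\widetilde X\to C$ is projective, vertical and log smooth.

Each stalk of $M_{\widetilde X}/\mathcal O^\times$ is a product $\N^a\oplus\N^b$, where $\N^a$ is the face generated by the image of $P$. Let $X$ be the scheme $\widetilde X$ with the log structure given by these faces. In a chart this forgets the log structure on a factor $\mathbb A^b$. Hence $X\to B$ is projective, vertical and log smooth.

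Take the point of $B^{\log}$ above a fixed complex point at which all $[a]$ have argument $0$. Let $\Sigma$, $\widetilde X_*$ and $X_*$ be the fibers of $C^{\log}$, $\widetilde X^{\log}$ and $X^{\log}$ over it. The group $T_\Z$ acts on their cohomology. The space $\Sigma$ is a compact connected oriented surface, with one boundary circle for each marked point.

By (C1), the higher direct images of $\Q$ under $\widetilde X^{\log}\to C^{\log}$ are the local systems $\mathcal H^i=\bigwedge^i\mathcal H^1$ which come from the universal abelian scheme. Over the modular curves the monodromy of $\mathcal H^1$ is \eqref{SL2}. Over $C_{\mathrm{mid}}$ it is the pullback, by $\arg\Pi$, of the representation $v\mapsto\exp(N\nu(v))$. The frames match at the outer nodes. So Lemma \ref{V} gives a direct summand $\mathcal V$ of $\mathcal H^2$ on $C^{\log}$, with fiber $V$ and an invariant form.

Write $\Hpar(\Sigma,-)$ for the kernel of $H^1(\Sigma,-)\to H^1(\partial\Sigma,-)$. By Lemma \ref{vertical} in the appendix,
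\begin{equation}\label{summand}
\Hpar(\Sigma,\mathcal V)\ \text{ is a $T_\Z$-equivariant direct summand of }\ H^3(X_*,\Q).
\end{equation}

\section{The monodromy of a polygon}\label{sec:monodromy}

In this section cohomology has real coefficients.

\subsection{A model for the fiber}
The surface $\Sigma$ consists of two \emph{caps} $\Sigma_0,\Sigma_{m+1}$ over the modular curves and $m$ pairs of pants over the projective lines. They are glued along circles lying over the nodes. We thicken the $i$-th circle to a cylinder
\[
Z_i=[i,i+1]\times\R/\Z
\]
with coordinates $(\rho,\theta)$. Each pair of pants retracts onto the union of its circles over $0$ and $\infty$ and the positive real axis. Along this axis $\arg\Pi=0$ by \eqref{period}, and we contract it to a point.

So up to homotopy, $\Sigma$ is the union of the caps and the cylinders, where $Z_{j-1}$ meets $Z_j$ only at the point $(j,0)$. We compute with forms on the pieces which agree on the intersections. On $Z_i$ the local system $\mathcal V$ is the trivial bundle with fiber $V$ and connection
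\[
\nabla=d+\nu(v_i)\,d\theta .
\]
Here we have absorbed the factor $\pm N$ by rescaling the three summands of $V$. By \eqref{cap}, vectors of $v_0^\perp$ extend to flat sections over $\Sigma_0$, and vectors of $v_m^\perp$ extend to flat sections over $\Sigma_{m+1}$.

With a suitable choice of orientation, $t\in T_\Z$ acts on $Z_i$ by the Dehn twist
\[
(\rho,\theta)\mapsto(\rho,\theta+L_i(t)(\rho-i)),
\]
and it acts trivially on the caps. Its lift to $\mathcal V$ is the unique horizontal lift which is the identity over $\Sigma_0$. As $x_t'=L_i(t)v_i$, this lift is multiplication by $\exp\nu(x_t(\rho))$. So on forms which do not depend on $\theta$ on the cylinders, $t$ acts by $\exp(N_t)$, where $N_t=0$ on the caps and
\begin{equation}\label{Nt}
N_t(\alpha\,d\theta+\beta\,d\rho)=\nu(x_t)\alpha\,d\theta+\big(\nu(x_t)\beta+L_i(t)\alpha\big)\,d\rho\qquad\text{on }Z_i .
\end{equation}

\begin{lemma}
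There is a class $e\in\Hpar(\Sigma,\mathcal V)$ represented by $f^+d\theta$ on every cylinder.
\end{lemma}
\begin{proof}
The form is closed. The boundary circle of $\Sigma$ over $w_j=-1$ is the difference of the two circles through $(j,0)$, and the coinvariants of its monodromy are $V/\nu(b_j)V$. On this quotient $\nu(v_{j-1})=\nu(v_j)$, so the two circles carry the same connection and the same form. Hence the class vanishes on this boundary circle.

It remains to extend the form over each cap so that it vanishes on the other boundary circles of the cap. The obstruction lies in $H^2$ of the cap relative to its boundary, which is the space of coinvariants of $\Gamma(N)$ in $V$. It is the image of $f^+$, up to sign. This image is zero by \eqref{cap}, as $\Gamma(N)$ is Zariski dense in $\mathrm{SL}_2$.
\end{proof}

\subsection{The module generated by $e$}
By \eqref{Nt}, the following classes are represented by forms which vanish on the caps and are given on $Z_i$ by
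\begin{align}
N_te&=x_t\,d\theta+L_i(t)f^+d\rho,\notag\\
N_{t'}N_te&=\langle x_t,x_{t'}\rangle f^-d\theta+\big(L_i(t)x_{t'}+L_i(t')x_t\big)\,d\rho,\label{N2}\\
N_t^3e&=3L_i(t)\langle x_t,x_t\rangle f^-d\rho .\notag
\end{align}
Let $\delta$ be the class of $\chi(\rho)f^-d\rho$, where $\chi$ has support in $(0,1)$ and integral $1$. The section $f^-$ is flat over all the cylinders, and $(f^+,f^-)\neq0$. Therefore
\begin{equation}\label{N3}
N_t^3e=3\Phi(t)\,\delta,\qquad N_t\delta=0,\qquad e\cup\delta\neq0,
\end{equation}
where $\cup$ is the $T_\Z$-invariant cup product pairing on $\Hpar(\Sigma,\mathcal V)$.

The next lemma is where the caps and Definition \ref{def:polygon} (1) are used.

\begin{lemma}\label{key}
The classes $N_{t'}N_te$ span a space of dimension at most $r$.
\end{lemma}
\begin{proof}
Every linear combination of the forms \eqref{N2} has the shape $a(\rho)f^-d\theta+\xi(\rho)\,d\rho$. Here $\xi$ has values in $\Lambda_\R$, the function $a$ is continuous and vanishes at $0$ and $m+1$, and $a'=\langle v_i,\xi\rangle$ on $(i,i+1)$. Put $\xi_i=\int_i^{i+1}\xi\,d\rho$. Then $(\xi_i)$ lies in the hyperplane
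\[
W=\Big\{(\xi_i)\in\Lambda_\R^{m+1}\ \Big|\ \sum_i\langle v_i,\xi_i\rangle=0\Big\}.
\]
Put $v_{-1}=v_{m+1}=0$, so that $b_j=v_{j-1}-v_j$ is defined and non-zero for $0\leq j\leq m+1$. Consider the subspace
\[
W_0=\big\{(u_{i+1}-u_i)_i\ \big|\ u_j\in b_j^\perp\text{ for }0\leq j\leq m+1\big\}\subset W .
\]

Suppose that $(\xi_i)\in W_0$. Let $u(\rho)$ be the primitive of $\xi$ with $u(j)=u_j$. The function equal to $\langle v_i,u\rangle$ on $[i,i+1]$ is continuous, vanishes at $0$ and has derivative $a'$. So it equals $a$, and our form is $\nabla u$ on the cylinders. As $u_0\in v_0^\perp$ and $u_{m+1}\in v_m^\perp$, the section $u$ extends flatly over both caps. Hence the form is exact.

It remains to show that $\dim W/W_0\leq r$. A tuple $(y_i)\in\Lambda_\R^{m+1}$, extended by $y_{-1}=y_{m+1}=0$, is orthogonal to $W_0$ exactly when $y_{j-1}-y_j=c_jb_j$ for some real numbers $c_0,\dots,c_{m+1}$. Such tuples correspond to the solutions of
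\[
0=\sum_{j=0}^{m+1}c_jb_j=\sum_{i=0}^m(c_{i+1}-c_i)v_i .
\]
By Definition \ref{def:polygon} (1), the solutions form a space of dimension at most $r+1$. So $W_0$ has codimension at most $r+1$ in $\Lambda_\R^{m+1}$, and at most $r$ in $W$.
\end{proof}

\begin{theorem}\label{betti}
The space $R_\Phi\otimes\R$, on which $t\in T_\Z$ acts as multiplication by $\exp(t)$, is a direct summand of $H^3(X_*,\R)$.
\end{theorem}
\begin{proof}
Let $\Sym(T_\R)$ act on $e$ through the operators $N_t$. Polarizing \eqref{N3}, we get $De=\frac12D(\Phi)\delta$ for $D$ of degree $3$, and $De=0$ for $D$ of larger degree. Also $\delta\neq0$.

If $D$ has degree $2$ and $De=0$, then $(tD)(\Phi)=0$ for all $t$, so $D\in\Ann(\Phi)$. In degree $2$, $\Ann(\Phi)$ has codimension $r$, and the annihilator of $e$ has codimension at most $r$ by Lemma \ref{key}. So they are equal. As $\Ann(\Phi)$ is zero in degrees $0$ and $1$, we conclude that $\Ann(\Phi)$ kills $e$.

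We obtain a map $R_\Phi\otimes\R\to\Hpar(\Sigma,\mathcal V)$. The radical of the pullback of the cup product is a submodule, and by \eqref{N3} it does not contain $R_\Phi^3$. But every non-zero submodule contains $R_\Phi^3$. So the map is injective and the cup product is non-degenerate on its image. The orthogonal complement of the image is an invariant complement, and we conclude by \eqref{summand}.
\end{proof}

\section{Geometric representations over finite log points}\label{sec:finite}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
For each $t_0\in\sigma\setminus\{0\}$, Proposition \ref{existence} gives a polygon, and the conditions $L_i>0$ define an open cone containing $t_0$. By compactness, $\sigma$ has a finite rational subdivision such that each maximal cone, with $0$ removed, lies in one of these open cones. We replace $S$ by $S'$ and multiply the $L_i$ by a common positive integer. We are then in the situation of \S\ref{sec:scheme}, with $R_\Phi=R_F$ and $p\nmid N$.

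We are free to enlarge $\kbf$. Indeed, a log scheme over a finite extension can be viewed as one over $S$. Its cohomology is then the induced representation, and $V_\ell(F)$ is a direct summand of the representation induced from its restriction. So we may assume that there is a strict morphism $S\to B$, and that the last assertion of Lemma \ref{weights} holds for $X_S$.

Let $H$ be the largest subspace of $H^3(X_S,\Q_\ell)$ on which inertia acts unipotently. It is a direct summand for $\pi_1(S)$. Choose a basis of $\Q_\ell(1)$, so that $\Sym(T)$ acts on $H$ and $N_t\,\mathrm{Fr}=q\,\mathrm{Fr}\,N_t$. Let $E\subset H$ and $E'\subset H^\vee$ be the subspaces killed by $\Ann(F)$. Fix $t\in T$ with $F(t)\neq0$, and consider the pairing
\[
E\times E'\to\Q_\ell,\qquad(e,\beta)\mapsto\beta(N_t^3e).
\]
The analogous pairing for $H^3(X_*,\R)$ is non-zero by Theorem \ref{betti}. This property does not depend on the field of coefficients. By (C2), applied over $B[1/\ell]$, the spaces $H^3(X_*,\Q_\ell)$ and $H^3(X_S,\Q_\ell)$ are isomorphic compatibly with inertia. So our pairing is non-zero.

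The ideal $\Ann(F)$ is homogeneous, so $E$ and $E'$ are stable under $\mathrm{Fr}$. The operator $N_t^3$ lowers weights by $6$. By Lemma \ref{weights} we can therefore choose $e\in E$ and $\beta\in E'$ with
\[
\mathrm{Fr}\,e=q^3e,\qquad\beta\circ\mathrm{Fr}=\beta,\qquad\beta(N_t^3e)\neq0 .
\]
Identify $R_F$ with its linear dual by the multiplication into $R_F^3$. The maps
\[
V_\ell(F)\to H,\quad D\mapsto De,\qquad\qquad H\to V_\ell(F),\quad h\mapsto\big(D\mapsto\beta(Dh)\big)
\]
commute with inertia and with $\mathrm{Fr}$, hence with $\pi_1(S)$. Their composite is non-zero on $R_F^3$, so it is an automorphism of $V_\ell(F)$. This proves Theorem \ref{main}.\qed

\subsection{Comparison with log abelian varieties}\label{sec:LAV}
We extend scalars from $\Q_\ell$ to $\C$ and keep only the operators $N_t$. Fix a rational point $t_0$ in the interior of $\sigma$. The Tate module of a log abelian variety is the sum of a trivial module and a module $U\oplus U$ on which
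\[
N_t=N(A_t),\qquad\text{where}\quad N(A)=\mat0A00 .
\]
Here $A_t$ is the matrix of the monodromy pairing (\cite{KKN}, \cite[\S3]{ZZ}). A polarization allows us to take the $A_t$ real symmetric, with $A_{t_0}=1$. Let $N^-$ be the transpose of $N_{t_0}$, and let $h=[N_{t_0},N^-]$. Then
\begin{equation}\label{jordan}
\big[[N(A),N^-],N(A')\big]=N(AA'+A'A).
\end{equation}
Let $\mathcal J$ be the Jordan algebra of matrices generated by the $A_t$.

Suppose that $R=R_F\otimes\C$ is a direct summand of a sum of tensor powers of this module. Such a sum is graded by $h$. An indecomposable graded module of finite dimension stays indecomposable when its grading is forgotten (\cite{GG}). As $R$ is indecomposable, the Krull-Schmidt theorem lets us take it to be a graded summand. Its projector commutes with $N_{t_0}$ and $h$, hence with $N^-$ by the representation theory of $\mathfrak{sl}_2$. By \eqref{jordan}, $R$ is then stable under $N^-$ and under $N(A)$ for all $A\in\mathcal J$.

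\begin{proof}[Proof of Theorem \ref{main2}]
(1) The norm is polarized at every positive definite matrix, so Theorem \ref{main} applies. Suppose that $V_\ell(F)$ is of abelian type. The real linear maps preserving $F$ up to a scalar act transitively on the positive cone, so we may regard $t_0$ as the unit of the Jordan algebra $T_\C$.

The module $R$ is the $56$-dimensional representation of $\mathfrak e_7$, restricted to the abelian nilradical $T_\C$ of a parabolic subalgebra. On it we have $[[N_t,N^-],N_{t'}]=2N_{t\circ t'}$, where $\circ$ is the Jordan product (\cite{Gr}, \cite[\S\S2--3]{LL}). Comparing with \eqref{jordan}, we see that $A\mapsto N(A)|_R$ is a surjective homomorphism of Jordan algebras $\mathcal J\to T_\C$. But the exceptional Jordan algebra is not a quotient of a special one (\cite{AP}). This is a contradiction.

(2) The binary form $F=(x+y)(x+2y)(2x+y)$ is polarized at all non-zero points of the positive quadrant. By Theorem \ref{main}, $V_\ell(F)$ is geometric over a log point whose monoid $P'$ has rank two. As $r\geq2$, there are embeddings $P'\subset\N^2\subset P$. Base change gives a geometric representation over $S$.

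Suppose that it is of abelian type. We apply the discussion above to a plane in $T$ which contains $t_0$ and maps isomorphically to $\Hom(P'^{\gp},\Q)$. Then $\mathcal J$ is generated by $1$ and one real symmetric matrix, so it is spanned by orthogonal projectors $\pi_i$. Write $A_t=\sum\lambda_i(t)\pi_i$. The $N(\pi_i)$ and $N^-$ generate a product of copies of $\mathfrak{sl}_2$, which acts on $R$.

As $R$ is indecomposable, it is an irreducible representation $\bigotimes_i\Sym^{a_i}$ of this product. Therefore
\[
\sum_ia_i=3,\qquad\prod_i(a_i+1)=\dim R=6,
\]
and $F$ is proportional to $\prod_i\lambda_i^{a_i}$. The non-zero $a_i$ must be $2$ and $1$. So $F$ has a repeated factor, which is false.
\end{proof}

\appendix
\section{A lemma on horizontal log structures}

We keep the notation of \S\ref{sec:scheme}. Since $X$ need not be smoothable, we cannot apply the decomposition theorem to it globally. We use it only near the marked points, where the family does smooth.

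\begin{lemma}\label{vertical}
The space $\Hpar(\Sigma,\mathcal H^2)$ is a $T_\Z$-equivariant direct summand of $H^3(X_*,\Q)$.
\end{lemma}
\begin{proof}
Let $\widetilde D\subset\widetilde X_*$ and $D\subset X_*$ be the preimages of the marked points of $C$. The proper map $\widetilde X_*\to X_*$ is a homeomorphism outside them. The Leray spectral sequence gives
\[
0\to H^1(\partial\Sigma,\mathcal H^{k-1})\to H^k(\widetilde D)\to H^0(\partial\Sigma,\mathcal H^k)\to0 .
\]
We claim that
\begin{equation}\label{LIC}
\text{the image of $H^k(D)\to H^k(\widetilde D)$ is a complement of $H^1(\partial\Sigma,\mathcal H^{k-1})$.}
\end{equation}

We check this at one marked point $c$. Let $\Delta$ be a small disc around $c$, and let $\mathcal S$ be a small connected neighbourhood of the origin in $(\Spec\C[P])^{\mathrm{an}}$. The construction of $\widetilde X$ extends from $\{0\}\times\Delta$ to $\mathcal S\times\Delta$. At a cusp the moduli map factors through $\Delta$. At $w_j=-1$ we read $[L_i]$ in \eqref{period} as a function on $\mathcal S$, and use (T2). The log modifications extend to a neighbourhood of the compact fiber over $(0,c)$. After shrinking, we get a projective log smooth family $\widetilde{\mathcal X}\to\mathcal S\times\Delta$ with free stalks. Let $\mathcal X$ be its version which is vertical over $\mathcal S$.

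We define $\widetilde D$ and $D$ in the same way over every point of $\mathcal S^{\log}$. By (C1), the groups $H^k(\widetilde D)$ and their subgroups above form local systems on $\mathcal S^{\log}$. Let $\pi\colon\widetilde{\mathcal X}^{\log}\to\mathcal X^{\log}$ be the projection. For $i\geq1$, the sheaf $R^i\pi_*\Q$ is the direct image of the sign local system on the normalized stratum of codimension $i$ of the horizontal divisor. These strata lie over $c$. They are proper and log smooth over $\mathcal S$, as are the finite covers which trivialize the sign. So (C1) and the Leray spectral sequence of $\pi$ show that the groups $H^k(D)$ also form local systems.

As $\mathcal S^{\log}$ is connected, it suffices to prove \eqref{LIC} over a point of $\mathcal S$ with trivial log structure. There we have a projective map from a complex manifold to $\Delta$, smooth outside $c$. The space $D$ is its special fiber, and $\widetilde D$ is the boundary of a tube around it. By the decomposition theorem (\cite[6.2.5]{BBD}, and \cite{Sa} in the analytic setting), the direct image of $\Q$ is the sum of the $j_*\mathcal H^i[-i]$ and a complex supported at $c$. Here $j$ is the inclusion of the punctured disc. This gives \eqref{LIC}.

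For odd $i$, $\mathcal H^i$ has no invariants or coinvariants on $\Sigma$. Indeed, the Zariski closure of the monodromy of a cap contains $-1$. As $\partial\Sigma\neq\emptyset$, the Leray spectral sequences give
\[
H^3(X_*,D)=H^3(\widetilde X_*,\widetilde D)=H^1(\Sigma,\partial\Sigma;\mathcal H^2),\qquad H^3(\widetilde X_*)=H^1(\Sigma,\mathcal H^2).
\]
So the composite of the equivariant maps
\[
H^3(X_*,D)\xrightarrow{\ \alpha\ }H^3(X_*)\xrightarrow{\ \beta\ }H^3(\widetilde X_*)
\]
has image $\Hpar(\Sigma,\mathcal H^2)$.

The kernel of $\beta\alpha$ is the image of $H^2(\widetilde D)$. The subspace $H^1(\partial\Sigma,\mathcal H^1)$ maps into $H^2(\Sigma,\partial\Sigma;\mathcal H^1)=0$. So by \eqref{LIC} this kernel is the image of $H^2(D)$, which is $\ker\alpha$. Hence $\beta$ maps $\mathrm{im}\,\alpha$ isomorphically onto $\Hpar(\Sigma,\mathcal H^2)$.

Finally, a class in $\mathrm{im}\,\beta$ restricts on $\widetilde D$ to an element of $H^1(\partial\Sigma,\mathcal H^2)$ which comes from $H^3(D)$. This element is zero by \eqref{LIC}. So $\mathrm{im}\,\beta=\Hpar(\Sigma,\mathcal H^2)$, and $H^3(X_*)=\mathrm{im}\,\alpha\oplus\ker\beta$.
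\end{proof}

\end{document}
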